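\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}{Claim}
\newtheorem{problem}{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Polynomial and exponential bounds in R\"odl's theorem\\ on triangle-free subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R\"odl proved in 1977 that a graph of large enough chromatic number has a triangle-free subgraph of chromatic number greater than $k$. The best known bound, due to Steiner, is $\exp(k^{3+o(1)})$. We show that $(k\log\log n)^{O(1)}$ suffices for graphs on $n$ vertices, so the threshold is polynomial for graphs of up to doubly exponential order. We also show that the threshold is $\exp(k^{\Theta(1)})$ for continuous colorings of closed graphs on the Cantor set, a setting in which Steiner's argument still applies.
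\end{abstract}

\section{Outline}

Erd\H os and Hajnal \cite{EH} conjectured that every graph of sufficiently large chromatic number has a subgraph whose girth and chromatic number are both large. Kohlmeyer and Kruer recently disproved this for girth five; see Nguyen and Walczak \cite{NW}. The case of girth four is a theorem of R\"odl \cite{Rodl}. Write $\tau(G)$ for the largest chromatic number of a triangle-free subgraph of $G$.

\begin{thm}[R\"odl (1977)]
For every $k$, the number $\rho(k)=\sup\{\chi(G)\mid \tau(G)\le k\}$ is finite.
\end{thm}

It is natural to ask how fast $\rho$ grows. Complete graphs give $\rho(k)\ge k^{2-o(1)}$. R\"odl's proof gives a tower-type upper bound, and so does the proof of the fractional version by Mohar and Wu \cite{MW}. Steiner \cite{St} reduced both to a single exponential, using OpenAI's lower bound for multicolor Ramsey numbers of triangles.

\begin{thm}[Steiner (2026)]\label{thm:St}
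$\rho(k)\le\exp(k^{3+o(1)})$.
\end{thm}

Our main result is a polynomial bound with a very weak dependence on the order of the graph. Logarithms are natural unless a base is shown.

\begin{thm}\label{thm:main}
There is a constant $C$ such that for all integers $k\ge2$ and $n\ge16$, every $n$-vertex graph $G$ with $\chi(G)\ge(k\log\log n)^C$ has a triangle-free subgraph of chromatic number greater than~$k$.
\end{thm}

Thus any graphs witnessing superpolynomial growth of $\rho$ must have at least $\exp\exp(\chi^{\Omega(1)})$ vertices. Rounding a fractional coloring can cost a factor of order $\log n$, so Theorem~\ref{thm:main} does not follow in this way from any bound in the fractional problem. An earlier result with a size restriction is due to Li \cite{Li}, who proved the Erd\H os--Hajnal statement, for every girth, when the number of edges is polynomial in the chromatic number.

Steiner's proof pulls back triangle-free subgraphs of $K_N$ along an optimal coloring $G\to K_N$, colors each of them, and takes the product coloring. One could hope to do better by using the new colorings to define further triangle-free subgraphs, and repeating. Our second result shows that no number of such rounds gives a subexponential bound. If $\pi:G'\to G$ is a homomorphism and $H\subseteq G$, the \emph{preimage} of $H$ consists of the edges of $G'$ that $\pi$ maps to edges of $H$.

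\begin{thm}\label{thm:lifts}
For every $k\ge60$ there are finite graphs $G_0,G_1,\dots$ and homomorphisms $G_{i+1}\to G_i$ such that, for every $i$, we have $\chi(G_i)\ge\chi_f(G_i)>2^{k/90}$, and the preimage in $G_{i+1}$ of every triangle-free subgraph of $G_i$ is $k$-colorable.
\end{thm}

In the limit, this determines the continuous analogue of $\rho(k)$ up to the power of $k$ in the exponent. See Corollary~\ref{cor:cont}.

\subsection*{Related problems}

Our results do not determine the growth of $\rho$ itself. Theorem~\ref{thm:main} depends on $n$. Theorem~\ref{thm:lifts} gives no lower bound on $\rho$, since $G_{i+1}$ has triangle-free subgraphs that are not preimages.

Mohar and Wu \cite{MW} conjectured that R\"odl's theorem extends to subgraphs of any prescribed odd girth $g$. Steiner \cite{St} proved this with a tower of height $(g-3)/2$. Our random subgraphs may contain $5$-cycles, so we leave the following open.

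\begin{problem}
Does Theorem~\ref{thm:main} hold, with $C=C(g)$, for subgraphs of odd girth at least $g$?
\end{problem}

\section{Proof of Theorem \ref{thm:main}}

Let $G$ be a graph with vertex set $V$, and let $a:V\to[M]$ be any map; we call $a(v)$ the \emph{label} of $v$. A set $A\subseteq V$ is \emph{$(q,\ell)$-tame} if there are a map $c:A\to[q]$ and lists $L(v)\subseteq[M]$ of size at most $\ell$ such that every edge $uv$ of $G[A]$ with $c(u)=c(v)$ satisfies
\begin{equation}\label{eq:tame}
 a(u)\in L(v)\quad\text{or}\quad a(v)\in L(u).
\end{equation}
Subsets of a $(q,\ell)$-tame set are $(q,\ell)$-tame. By using disjoint palettes, a union of $t$ such sets is $(tq,\ell)$-tame. Trivially, $V$ is $(1,M)$-tame. Most of the work goes into showing that, when $\tau(G)$ is small, a few colors shorten the lists by a power of $M$.

\begin{lem}\label{lem:key}
There is a constant $C_0$ with the following property. Let $k\ge2$, $n\ge16$ and $x\ge(2k)^{C_0}$ be integers, and let $G$ be an $n$-vertex graph with $\tau(G)\le k$. For every labeling $a:V\to[x^5]$, the set $V$ is $(Q,8x^4)$-tame for some $Q\le C_0(k\log\log n)^2$.
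\end{lem}

We use the theorem of Park and Pham \cite{PP} in the following form. A family $\F$ of subsets of $V$ is \emph{$\theta$-small} if there is a family $\U$ with $\sum_{U\in\U}\theta^{|U|}\le\frac12$ such that every member of $\F$ contains a member of $\U$.

\begin{thm}[Park and Pham]\label{thm:PP}
There is a constant $K\ge1$ with the following property. Let $|V|=n\ge2$ and $0<K\theta\log n\le1$. Let $\F\ne\emptyset,2^V$ be closed under supersets and not $\theta$-small. Then the random subset of $V$ that contains each element independently with probability $K\theta\log n$ belongs to $\F$ with probability at least $\frac12$.
\end{thm}

A random set $Y\subseteq V$ is \emph{$p$-spread} if $\Pr(P\subseteq Y)\le p^{|P|}$ for all $P\subseteq V$. The next lemma is in the spirit of the spread approximations of Kupavskii and Zakharov \cite{KZ}.

\begin{lem}\label{lem:split}
Let $0<p<1$, and let $Z$ be a random subset of $V$, defined on a finite probability space, with $|Z|\le m$. Then $Z$ can be partitioned into random sets $X$ and $Y$ on the same space so that $Y$ is $p$-spread and $X$ takes at most $(e/p)^m$ values.
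\end{lem}

\begin{proof}
Start with $Y=Z$. While some $P$ has $\Pr(P\subseteq Y)>p^{|P|}$, delete $P$ from $Y$ in all outcomes with $P\subseteq Y$. Each step decreases $\E|Y|$ by more than $p^{|V|}$, so the process stops, and then $Y$ is $p$-spread. Let $P_1,\dots,P_r$ be the sets used. They are nonempty, so each outcome is affected by at most $m$ steps. Hence $\sum_i p^{|P_i|}\le m$. The set $X=Z\setminus Y$ is a union of sets $P_i$ whose sizes sum to at most $m$. The number of such unions is at most $p^{-m}\prod_i(1+p^{|P_i|})\le(e/p)^m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Put $M=x^5$, $d=x^4$ and $\eps=\frac1{16}$. Every vertex $v$ independently takes $x^2$ independent uniform samples from $[M]$. Let $S(v)$ be the set of these samples.

Define a spanning subgraph $H^+$ of $G$ as follows. An edge $uv$ with $a(u)<a(v)$ is kept if $a(u)\in S(v)$ and $S(u)\cap S(v)$ has no element smaller than $a(u)$. Edges whose ends have equal labels are not kept. (A similar disjointness rule appears in \cite{GJS}.) If $uvz$ were a triangle of $H^+$ with $a(u)<a(v)<a(z)$, then $a(u)\in S(v)\cap S(z)$, and $vz$ would not have been kept. So $H^+$ is triangle-free. Define $H^-$ in the same way with the order of $[M]$ reversed, and let $H_S=H^+\cup H^-$. Since $\tau(G)\le k$, we may fix for every $S$ a proper coloring $c_S:V\to[k^2]$ of $H_S$.

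The point of this definition is that the next estimate uses only the randomness at $z$.

\begin{clm}\label{clm:hit}
Let $y_1,\dots,y_d$ be neighbors of $z$ in $G$ whose labels are distinct and different from $a(z)$. For any values of $S(y_1),\dots,S(y_d)$, the conditional probability that $H_S$ contains none of the edges $zy_i$ is at most $3/x$.
\end{clm}

\begin{proof}
The edge $zy_i$ is in $H_S$ if $a(y_i)\in S(z)$ and $S(z)\cap S(y_i)\subseteq\{a(y_i)\}$. The probability that no sample of $z$ is among $a(y_1),\dots,a(y_d)$ is $(1-1/x)^{x^2}\le1/x$. Otherwise, condition on the position and the value $a(y_i)$ of the first such sample. Each other sample is then uniform on a set of at least $M-d\ge M/2$ labels. So the probability that one of them lies in $S(y_i)$ is at most $x^2\cdot2x^2/M=2/x$.
\end{proof}

Given $S$, a vertex $z$ of a set $X\subseteq V$ is \emph{crowded in $X$} if its $G$-neighbors $y\in X$ with $c_S(y)=c_S(z)$ carry at least $2d$ distinct labels other than $a(z)$.

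\begin{clm}\label{clm:crowd}
Let $X$ be a fixed set of at most $m$ vertices. The probability that more than $\eps m/2$ vertices are crowded in $X$ is at most $e^{-m/\eps}$.
\end{clm}

\begin{proof}
Suppose this event occurs. For each crowded vertex $z$, select $2d$ neighbors that witness this. If $X'$ is a uniformly random subset of $X$, then with probability at least $\frac14$ it avoids $z$ and contains at least $d$ of the selected neighbors. Consequently there are $c:X\to[k^2]$ and $X'\subseteq X$ such that
\begin{enumerate}
\item[(i)] more than $\eps m/8$ vertices $z\in X\setminus X'$ have $d$ $G$-neighbors in $X'$ of color $c(z)$, whose labels are distinct and different from $a(z)$;
\item[(ii)] $c$ is a proper coloring of $H_S[X]$.
\end{enumerate}
Condition (i) does not involve $S$. Fix a pair $(c,X')$ satisfying it, and reveal $S$ on $X'$. The sets $S(z)$ for $z\notin X'$ are independent, so by Claim~\ref{clm:hit} condition (ii) has probability at most $(3/x)^{\eps m/8}$. There are at most $(2k^2)^m$ pairs, and $(2k^2)^m(3/x)^{\eps m/8}\le e^{-m/\eps}$ if $C_0$ is large enough.
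\end{proof}

With $K$ as in Theorem~\ref{thm:PP}, set
$$
\theta=\frac1{3K\log n},\qquad B=\lfloor\log_2n\rfloor+1,\qquad s=\lceil\log_2\log(2n)\rceil+1,
$$
$$
p=\frac1B\Bigl(\frac\theta{2s}\Bigr)^{s/\eps},\qquad t=\lceil2\log(1/p)\rceil+6.
$$
Note that $t=O((\log\log n)^2)$.

\begin{clm}\label{clm:cover}
If $\U$ is a family of subsets of $V$ with $\sum_{U\in\U}\theta^{|U|}\le\frac12$, then some $(k^2t,8d)$-tame set meets every member of $\U$.
\end{clm}

\begin{proof}
All members of $\U$ are nonempty, and we may assume $\U\ne\emptyset$. Let $\omega=(S_1,\dots,S_t)$ consist of $t$ independent copies of $S$, and write $c_i=c_{S_i}$. A \emph{scheme} for $\omega$ consists of sets $A_1,\dots,A_t\subseteq V$ and lists $L_i(v)$, $v\in A_i$, of size at most $2d$, such that $L_i$ satisfies (\ref{eq:tame}) on every edge $uv$ of $G[A_i]$ with $c_i(u)=c_i(v)$. Its \emph{loss} on $U\in\U$ is $\frac1t\sum_i|U\setminus A_i|/|U|$.

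Suppose first that for some $\omega$ there is a random scheme with expected loss less than $\frac14$ on every $U$. Let $A_i^*$ be the set of vertices $v$ with $\Pr(v\notin A_i)<\frac14$. Then $\bigcup_iA_i^*$ meets every $U$. Let $L_i^*(v)$ be the set of labels $b$ with $\Pr(v\in A_i,\ b\in L_i(v))\ge\frac14$; it has size at most $8d$. Both ends of a $c_i$-monochromatic edge of $G[A_i^*]$ lie in $A_i$ with probability greater than $\frac12$, so this edge satisfies (\ref{eq:tame}) for $L_i^*$. Thus each $A_i^*$ is $(k^2,8d)$-tame, and their union is the required set.

Otherwise, the minimax theorem gives for every $\omega$ a probability distribution $\alpha_\omega$ on $\U$ against which every scheme has expected loss at least $\frac14$. Define weights $w(v)=\sum_{U\ni v}\alpha_\omega(U)/|U|$, which depend on $\omega$. Then $w(V)=1$, and every scheme for $\omega$ satisfies
\begin{equation}\label{eq:loss}
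 \frac1t\sum_{i=1}^t w(V\setminus A_i)\ge\frac14 .
\end{equation}
We will find $\omega$ and a scheme for which this fails.

Following Mohar and Wu \cite{MW}, order the vertices by non-increasing weight, breaking ties by a fixed rule. For $0\le j<B$, let $V_j$ be the set of vertices in positions $2^j,\dots,2^{j+1}-1$; the last of these sets may be shorter. They are random sets, since they depend on $\omega$.

We split $V_j=X_j\cup Y_j$ for $j=0,1,\dots$ in turn. Let $F_j$ be the sequence of pairs $(X_h,Y_h)$ with $h\le j-s$. These sets partition a fixed number of vertices, less than $2^{j-s+1}$. So $F_j$ takes at most $(2n)^{2^{j-s+1}}\le e^{2^j}$ values. Conditionally on each value of $F_j$, apply Lemma~\ref{lem:split} to $V_j$ with $m=2^j$. Then $Y_j$ is $p$-spread given $F_j$, and $X_j$ takes at most $(e^2/p)^{2^j}$ values in total. Put
$$
 Y=\bigcup_jY_j,\qquad Z_j=X_0\cup\dots\cup X_j,\qquad m_j=2^{j+1}.
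$$
The set $Z_j$ has at most $m_j$ elements and takes at most $(e^2/p)^{m_j}$ values.

We show first that $Y$ is often light. Let $Y'$ be the union of the sets $Y_j$ with $j$ in one residue class modulo $s$. There are at most $B^{|P|}$ ways to split a set $P$ into parts $P_j$ indexed by this class. For each of them, successive conditioning shows that all the inclusions $P_j\subseteq Y_j$ hold with probability at most $p^{|P|}$, because $F_j$ determines the earlier sets of the class. Hence $Y'$ is $Bp$-spread. If $|U\cap Y|\ge\eps|U|$, then one of the $s$ sets $Y'$ contains at least $\eps|U|/s$ elements of $U$. This has probability at most
$$
 s\,2^{|U|}(Bp)^{\eps|U|/s}=s\,(\theta/s)^{|U|}\le\theta^{|U|}.
$$
So with probability at least $\frac12$ we have $|U\cap Y|<\eps|U|$ for all $U\in\U$, and then $w(Y)<\eps$.

Say that $i$ \emph{fails at $j$} if, for $S_i$, more than $\eps2^j$ vertices are crowded in $Z_j$. Apply Claim~\ref{clm:crowd} to each possible value of $Z_j$, regarded as a fixed set, and use the independence of $S_1,\dots,S_t$. The probability that at least $\eps t$ indices fail at $j$ is at most
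$$
 (e^2/p)^{m_j}\,2^te^{-tm_j}\le(e^2/p)^{m_j}e^{-tm_j/2}\le e^{-m_j}.
$$
Since $\sum_je^{-m_j}<\frac12$, we can fix $\omega$ so that $w(Y)<\eps$ and, at every $j$, fewer than $\eps t$ indices fail.

Put $v\in X_j$ into $A_i$ if $i$ does not fail at $j$ and $v$ is not crowded in $Z_j$ for $S_i$. Let $L_i(v)$ be the set of labels of those neighbors of $v$ in $Z_j$ that have color $c_i(v)$. It has at most $2d$ elements. If $uv$ is a $c_i$-monochromatic edge of $G[A_i]$ with $u\in X_h$, $v\in X_j$ and $h\le j$, then $a(u)\in L_i(v)$. So this is a scheme.

A vertex outside $A_i$ lies in $Y$, or in a set $V_j$ such that $i$ fails at $j$, or in a remaining set $T_i$ which satisfies $|T_i\cap V_j|\le\eps2^j$ for all $j$. The weight of the vertices of the second kind, averaged over $i$, is at most $\eps$. The set $T_i$ misses $V_0$. For $j\ge1$, each of the $2^{j-1}$ vertices of $V_{j-1}$ is at least as heavy as any vertex of $V_j$, so $w(T_i\cap V_j)\le2\eps\,w(V_{j-1})$. Hence $w(T_i)\le2\eps$. The left side of (\ref{eq:loss}) is therefore less than $4\eps=\frac14$, a contradiction.
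\end{proof}

We finish with the random bipartition argument of \cite{ALWZ}. Let $\F$ be the family of complements of $(k^2t,8d)$-tame sets. It contains $V$ and is closed under supersets. If $\emptyset\in\F$, we are done. By Claim~\ref{clm:cover}, $\F$ is not $\theta$-small. By Theorem~\ref{thm:PP}, a random set of density $\frac13$ lies in $\F$ with probability at least $\frac12$. This probability is strictly increasing in the density, so $\F$ contains more than half of the subsets of $V$. Hence it contains two complementary sets, and $V$ is $(2k^2t,8d)$-tame. This proves Lemma~\ref{lem:key}.
\end{proof}

To deduce the theorem, we apply Lemma~\ref{lem:key} to several hashes of an optimal coloring. The resulting lists are short enough for Linial's color reduction \cite{Lin}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tau(G)\le k$. Put $x=\lceil(2k\log\log n)^{C_1}\rceil$ for a large constant $C_1$, and let $M=x^5$ and $N=x^{11}$. Since $k\log\log n\ge2$, it suffices to show that $\chi(G)<N$. Suppose not. After deleting edges we may assume that $\chi(G)=N$. Let $\varphi:V\to[N]$ be a proper coloring.

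Choose maps $g_1,\dots,g_{24}:[N]\to[M]$ with the following property: for every $12$-element set $I\subseteq[24]$ and all sets $P_i\subseteq[M]$ of size at most $8x^4$, fewer than $M$ elements $b\in[N]$ satisfy $g_i(b)\in P_i$ for all $i\in I$. Such maps exist, since uniformly random maps fail with probability at most
$$
 2^{24}\,2^{12M}N^M(8/x)^{12M}=2^{24}(16^{12}/x)^M<1 .
$$

Apply Lemma~\ref{lem:key} to each labeling $g_i\circ\varphi$, obtaining a map $c_i:V\to[Q]$ and lists $L_i$, where $Q=\lfloor C_0(k\log\log n)^2\rfloor$. Let $\Lambda(v)$ be the set of all $b\in[N]\setminus\{\varphi(v)\}$ such that $g_i(b)\in L_i(v)$ for at least $12$ indices $i$. Then $|\Lambda(v)|\le\Delta:=2^{24}M$. By (\ref{eq:tame}), every edge $uv$ with $c_i(u)=c_i(v)$ for all $i$ has $\varphi(u)\in\Lambda(v)$ or $\varphi(v)\in\Lambda(u)$.

Let $r=\lceil e(\Delta+1)^2\log N\rceil+1$. There are sets $D_1,\dots,D_r\subseteq[N]$ such that, whenever $b\notin\Lambda$ and $|\Lambda|\le\Delta$, some $D_j$ contains $b$ and misses $\Lambda$. Indeed, it suffices to consider the at most $N^{\Delta+1}$ pairs with $|\Lambda|=\Delta$, and a random set of density $1/(\Delta+1)$ serves a given pair with probability at least $1/(e(\Delta+1))$.

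Let $j(v)$ be an index that serves $(\varphi(v),\Lambda(v))$. If $\varphi(u)\in\Lambda(v)$, then $j(u)\ne j(v)$. So $(c_1,\dots,c_{24},j)$ is a proper coloring of $G$, and
$$
 x^{11}=N\le Q^{24}r=O(Q^{24}x^{10}\log x).
$$
For large $C_1$ we have $Q^{24}\le\sqrt x$ with $x$ large, which is a contradiction.
\end{proof}

\section{Lifts and graphs on the Cantor set}

The graphs of Theorem~\ref{thm:lifts} are obtained by repeatedly adjoining a coloring for each triangle-free subgraph. This imitates the forcing iteration used by Komj\'ath and Shelah \cite{KS} for uncountable graphs. The number of adjoined colorings is unbounded, so the lower bound on the chromatic number requires an inequality that does not depend on the dimension.

Let $\Omega=A_1\times\dots\times A_m$ be a product of finite sets. For $x\in\Omega$ and $J\subseteq[m]$, put
$$
 \Omega(x,J)=\{y\in\Omega\mid y_j\ne x_j\text{ for all }j\notin J\}.
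$$
All averages are uniform, and $\|g\|_q=(\E g^q)^{1/q}$. We prove the next lemma by the tensorization used for reverse hypercontractive inequalities; see \cite{MOS}.

\begin{lem}\label{lem:tensor}
Let $0<\eta\le\frac12$, and let $|A_j|\ge1+12/\eta$ for all $j$. For all $f,g:\Omega\to[0,\infty)$ there are $x\in\Omega$ and $J\subseteq[m]$ such that
$$
 \bigl(2^{-|J|}f(x)\bigr)^\eta\;\E_{\Omega(x,J)}\,g\ \ge\ (\E f)^\eta\,\|g\|_{1-\eta}.
$$
\end{lem}

\begin{proof}
The statement is trivial if $m=0$ or if $f$ or $g$ vanishes. Let $m=1$ and $L=|A_1|$, and scale so that $\E f=\E g=1$. If $f(x)\ge2$ for some $x$, take $J=\{1\}$. Otherwise take $J=\emptyset$. The left side is then $f(x)^\eta\bigl(1-\frac{g(x)-1}{L-1}\bigr)$, and its average with weights $f(x)$ equals
\begin{equation}\label{eq:avg}
 \E f^{1+\eta}-\frac{\E\,(f^{1+\eta}-1)(g-1)}{L-1}.
\end{equation}
Write $\beta=f-1$ and $\gamma=\sqrt g-1$, so $|\beta|\le1$. Pointwise we have
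\begin{align*}
 f^{1+\eta}&\ge1+(1+\eta)\beta+\eta\beta^2/4,\\
 |(f^{1+\eta}-1)(g-1)|&\le3|\beta|(\gamma^2+2|\gamma|)\le3\beta^2+6\gamma^2,\\
 g^{1-\eta}&\le(1-2\eta)g+2\eta\sqrt g=(1-\eta)g+\eta-\eta\gamma^2 .
\end{align*}
The first line is Taylor's theorem on $[0,2]$, the second uses $|f^{1+\eta}-1|\le|f^2-1|$, and the third is the weighted AM--GM inequality. Since $L-1\ge12/\eta$, the first two lines show that (\ref{eq:avg}) is at least $1-\eta\E\gamma^2/2$. The third gives $\|g\|_{1-\eta}\le\E g^{1-\eta}\le1-\eta\E\gamma^2$. So some $x$ works.

For $m>1$, apply the one-dimensional case to $f_1(b)=\E f(b,\cdot)$ and $g_1(b)=\|g(b,\cdot)\|_{1-\eta}$. Note that $\E f_1=\E f$ and $\|g_1\|_{1-\eta}=\|g\|_{1-\eta}$. This chooses $x_1$ and decides whether $1\in J$. Let $A'=A_1$ if $1\in J$, and $A'=A_1\setminus\{x_1\}$ otherwise. Put $g'=\E_{b\in A'}\,g(b,\cdot)$. The reverse Minkowski inequality gives $\|g'\|_{1-\eta}\ge\E_{A'}\,g_1$. Applying induction to $f(x_1,\cdot)$ and $g'$ and combining the inequalities proves the lemma.
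\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lifts}]
Let $\delta=2^{-k/90}$, $N=\lceil4/\delta\rceil$, $G_0=K_N$ and $n_0=0$. Suppose that $G_i$ has vertex set $[N]\times[k]^{n_i}$; we call the entry in $[N]$ the \emph{part} of a vertex. List the triangle-free spanning subgraphs of $G_i$ as $H_j$, $n_i<j\le n_{i+1}$. The graph $G_{i+1}$ has vertex set $[N]\times[k]^{n_{i+1}}$, and $\pi$ is the projection onto $V(G_i)$. Join $u$ and $v$ if $\pi(u)\pi(v)\in E(G_i)$ and $u_j\ne v_j$ for every $j$ with $n_i<j\le n_{i+1}$ and $\pi(u)\pi(v)\in E(H_j)$. Then $\pi$ is a homomorphism, and coordinate $j$ properly colors the preimage of $H_j$.

It remains to show that every independent set $I$ of $G_i$ has density less than $\delta$. Take $u,v\in I$ in different parts, and let $h<i$ be the largest index such that their images in $G_h$ are adjacent. There is $j$ with $n_h<j\le n_{h+1}$ such that $u_j=v_j$ and these images are adjacent in $H_j$. Choose one such $j$ and call it the \emph{mark} of the pair. Since $H_j$ is triangle-free, no three vertices have all their pairs marked $j$.

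Suppose that $I$ has density at least $\delta$. We follow the classical neighborhood argument for monochromatic triangles. At step $s$ we have a set $I_s\subseteq I$ and a set of \emph{free} coordinates such that
\begin{enumerate}
\item[(i)] every other coordinate (apart from the part) is constant on $I_s$ and marks no pair of $I_s$;
\item[(ii)] with the constant coordinates omitted, $I_s$ is a subset of density $\delta_s\ge2^s\delta$ of $[N]\times\Omega$, where $\Omega=\prod_{j\text{ free}}A_j$ and $|A_j|\ge k-s$.
\end{enumerate}
Initially $I_0=I$ and all coordinates are free. We show that the next step is possible whenever $s\le k/2$. This is a contradiction, because $2^s\delta>1$ for $s>k/90$.

Let $\eta=30/k$, so that $\eta\le\frac12$ and $|A_j|\ge k/2\ge1+12/\eta$. For $y\in\Omega$, let $f(y)$ be the proportion of $b\in[N]$ with $(b,y)\in I_s$. Since $0\le f\le1$, we have $\|f\|_{1-\eta}\ge\delta_s^{1+2\eta}$. Lemma~\ref{lem:tensor} with $g=f$ gives $x$ and $J$ with $f(x)>0$ and
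$$
 \E_{\Omega(x,J)}f\ge2^{\eta|J|}\delta_s^{1+3\eta}\ge2^{\eta|J|}\delta_s/2 .
$$
Choose $z=(b,x)\in I_s$. Let $I'$ consist of the elements of $I_s$ in $[N]\times\Omega(x,J)$ whose part is not $b$. As $1/N\le\delta_s/4$, the density of $I'$ in $[N]\times\Omega(x,J)$ is at least $2^{\eta|J|}\delta_s/4$.

For $v\in I'$, the mark of $zv$ is a free coordinate in which $z$ and $v$ agree, so it lies in $J$. In particular $J\ne\emptyset$. Let $j$ be the most frequent of these marks, and let $I_{s+1}$ be the set of $v\in I'$ with $zv$ marked $j$. Coordinate $j$ is constant on $I_{s+1}$ and marks none of its pairs, so we declare it no longer free. Omitting it from $\Omega(x,J)$ multiplies the density by $|A_j|\ge k/2$. Since $2^{\eta|J|}\ge\eta|J|$,
$$
 \delta_{s+1}\ge\frac{k}{2|J|}\cdot\frac{2^{\eta|J|}\delta_s}{4}\ge\frac{k\eta}{8}\,\delta_s\ge2\delta_s .
$$
Each remaining factor of $\Omega$ has lost at most one element, so (i) and (ii) hold for $s+1$.
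\end{proof}

A loopless graph on the Cantor set $X$ is \emph{closed} if its edge relation is closed in $X^2$. A subgraph is \emph{clopen} if its edge relation is both closed and open relative to that of the graph. A coloring is \emph{continuous} if its classes are clopen. By compactness, every closed graph has a continuous proper coloring with finitely many colors. Let $\rho_c(k)$ be the supremum of the number of colors needed, over all closed graphs whose triangle-free clopen subgraphs have continuous proper $k$-colorings.

\begin{cor}\label{cor:cont}
For $k\ge60$ we have $2^{k/90}\le\rho_c(k)\le\exp(k^{3+o(1)})$.
\end{cor}

\begin{proof}
On the Cantor set $[N]\times[k]^{\mathbb N}$, join two points if their images are adjacent in every $G_i$. This graph is closed. Every edge and every triangle of $G_i$ lifts to it: give its vertices distinct constant values in all later coordinates. A continuous proper coloring depends on finitely many coordinates, so it yields a proper coloring of some $G_i$ and uses more than $2^{k/90}$ colors. By compactness, a clopen subgraph is the preimage of a subgraph $H$ of some $G_i$. If it is triangle-free, then so is $H$, and a single coordinate colors it properly. This proves the lower bound.

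The upper bound is Steiner's proof of Theorem~\ref{thm:St}. Take a continuous proper coloring with the least number $m$ of colors. Let $r$ be least such that $K_m$ is a union of $r$ triangle-free graphs. Their preimages are clopen and triangle-free, so the product coloring gives $m\le k^r$. By the choice of $r$ and OpenAI's bound $R_r(K_3)\ge r^{r/3-o(r)}$ on the $r$-color Ramsey number (see \cite{St} for a proof), we also have $m\ge R_{r-1}(K_3)\ge r^{r/3-o(r)}$. Hence $r\le k^{3+o(1)}$ and $m\le\exp(k^{3+o(1)})$.
\end{proof}

\end{document}
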